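\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\calt{\mathcal{T}}
\def\calx{\mathcal{X}}
\def\call{\mathcal{L}}
\def\calw{\mathcal{W}}
\def\caln{\mathcal{N}}
\def\cs{\mathbin{\#}}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Reversal and Alexander polynomial one]{Knots with trivial Alexander polynomial that are not concordant to their reverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
String reversal defines an involution $\rho$ of the group $\calt_\Delta$ of smooth concordance classes of knots with trivial Alexander polynomial. We prove that $\calt_\Delta/\Fix(\rho)$ contains a free abelian subgroup of infinite rank, as conjectured by Kim and Livingston. The obstruction is the action of the deck transformation on the Heegaard Floer complex of the $16$--fold branched cover.
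\end{abstract}

\maketitle

\section{Introduction}

Changing the string orientation of a knot $K\subset S^3$ produces its \emph{reverse} $\rho(K)$, and this operation descends to an involution of the smooth concordance group. Trotter~\cite{Tr} found the first knots that are not isotopic to their reverses. Livingston~\cite{Li} and Kirk--Livingston~\cite{KiL} used Casson--Gordon invariants to show that $\rho$ acts nontrivially on concordance classes, and Kim~\cite{Ki} did the same for rational concordance.

Let $\calt$ be the concordance group of topologically slice knots, and let $\calt_\Delta$ be the group of classes represented by knots with Alexander polynomial one. Freedman's theorem~\cite{FQ} gives $\calt_\Delta\subset\calt$. Kim and Livingston~\cite{KL} combined Casson--Gordon invariants with $d$--invariants to prove that $\calt/\Fix(\rho)$, and even $\calt/(\Fix(\rho)+\calt_\Delta)$, has infinite rank.

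These arguments read the orientation of a knot from the action of the deck transformation on the first homology of a cyclic cover. When $\Delta_K(t)=1$, there is nothing to read. Each cyclic branched cover of $K\cs-\rho(K)$ then has the form $Y\cs-Y$ for a homology sphere $Y$, so it bounds a homology ball. The knot Floer complexes of $K$ and $\rho(K)$ also agree. We know of no earlier example of a class in $\calt_\Delta$ that is moved by $\rho$. Kim and Livingston nevertheless conjectured the following~\cite[Conjecture~2]{KL}.

\begin{theorem}\label{thm:main}
The group $\calt_\Delta/\Fix(\rho)$ contains a free abelian subgroup of infinite rank.
\end{theorem}

This strengthens their theorem on $\calt/\Fix(\rho)$ and complements their theorem modulo $\calt_\Delta$. We prove it in a sharper form.

\begin{theorem}\label{thm:main2}
There are knots $K_1,K_2,\ldots$ with trivial Alexander polynomial and bounded Seifert genus such that no nontrivial linear combination $J$ of the $K_i$ is smoothly concordant to $\rho(J)$, even in a $\Z_2$--homology cobordism from $S^3$ to itself.
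\end{theorem}

By an observation of Kearton~\cite{Ke}, the knots $K_i\cs-\rho(K_i)$ are Conway mutants of the ribbon knots $K_i\cs-K_i$. Thus mutants of ribbon knots with trivial Alexander polynomial generate a subgroup of infinite rank. The best known such mutant, the Conway knot, was recently shown to have infinite order~\cite{DKLT,GP}.

Our obstruction is the Floer complex of a branched cover together with its deck transformation, taken up to local equivalence in the sense of~\cite{HMZ}. Invariants of this kind were introduced for involutions by Alfieri--Kang--Stipsicz~\cite{AKS} and Dai--Hedden--Mallick~\cite{DHM}, and in Seiberg--Witten theory by Baraglia--Hekmati~\cite{BH}. The difficulty is to compute one of them for a knot that is not reversible. We do this by showing that, up to a controlled error, the invariant can be made to agree with the homology of the superlevel sets of a prescribed function (Theorem~\ref{thm:realize}).

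That result rests on the link surgery formula~\cite{MO,ZeS} and on its equivariant version, proved in the preprint~\cite{HMSZ} of Hendricks, Mallick, Stoffregen and Zemke. The comparison of the surgery formula with a lattice complex follows ideas of~\cite{Ne,OSS,ZeL}. We also borrow interleavings from persistent homology~\cite{CCGGO} and stabilization from the theory of generating functions~\cite{Vi}.

\smallskip

\noindent{\it Outline.} Section~\ref{sec:obstructions} sets up the obstruction. In Section~\ref{sec:single} we state Theorem~\ref{thm:realize} and use it to produce one knot that is not concordant to its reverse. Section~\ref{sec:family} treats connected sums and proves Theorem~\ref{thm:main2}. Theorem~\ref{thm:realize} is proved in Section~\ref{sec:realize}, apart from a lemma on basepoints that is left to Appendix~\ref{sec:appendix}.

\section{Slicing obstructions}\label{sec:obstructions}

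All homology has coefficients in $\F=\Z_2$. From now on $G$ is the cyclic group of order $16$ with generator $\tau$, and $t=\tau^2$.

\subsection{Heegaard Floer invariants}
Let $K$ have trivial Alexander polynomial. Its $16$--fold cyclic branched cover $Y(K)$ is a homology sphere, on which $\tau$ acts as the deck transformation determined by the oriented meridian. Let $C(K)=CF^-(Y(K))$, with basepoint on the branch set. We shift the grading so that the highest degree of a homology class that is not $U$--torsion is $0$. By~\cite{JTZ}, $\tau$ induces a homotopy equivalence of $C(K)$, well defined up to homotopy. A \emph{local map} is an $\F[U]$--linear chain map of degree zero that induces an isomorphism on homology after $U$ is inverted.

\begin{theorem}\label{thm:local} Let $K$ and $K'$ have trivial Alexander polynomial.
\begin{enumerate}
\item There is a homotopy equivalence $C(K\cs K')\simeq C(K)\otimes_{\F[U]}C(K')$ that intertwines $\tau$ and $\tau\otimes\tau$ up to homotopy.
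\item If $K$ is concordant to $\rho(K)$ in a $\Z_2$--homology cobordism, there is a local map $\psi\colon C(K)\to C(K)$ with $\psi\tau\simeq\tau^{-1}\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Graph cobordism maps are diffeomorphism invariants up to homotopy~\cite[Theorem~A]{ZeG}. The equivalence in (1) is the map of the pair-of-pants cobordism with a trivalent graph~\cite[Proposition~5.2]{HMZ}. The group $G$ acts on this cobordism, and the graph can be placed in the fixed set.

For (2), reversal inverts the meridian, so $Y(\rho(K))$ is $Y(K)$ with $\tau$ replaced by $\tau^{-1}$. The $16$--fold cover branched over the concordance is a $\Z_2$--homology cobordism~\cite{CG}. Its unique spin structure and an arc in the branch set are $G$--invariant. The associated map is local by~\cite{OSd}.
\end{proof}

The complex $C(K)$ is homotopy equivalent to a direct sum of $\F[U]$ and finitely many \emph{bars}, each with two generators $y,z$ and differential $\partial z=U^ly$. The largest \emph{length} $l$ that occurs is the \emph{torsion order}. It is unchanged by mirroring, and the torsion order of a tensor product is at most the largest torsion order of a factor.

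\subsection{Relative groups and interleavings}
Let $C$ be a graded free complex over $\F[U]$ on which $\tau$ acts by a homotopy equivalence. For $a\in\R$ put $C_a=U^{-\lfloor a\rfloor}C\subset C\otimes\F[U^{\pm1}]$, and put $C_{-\infty}=0$. For $j\in\{0,1\}$ and $-\infty\le a\le b<\infty$, define
\[
H_j(C;a,b)=H_j(C_b/C_a),\qquad H_j(C;b)=H_j(C;-\infty,b).
\]
These groups carry three structures: the maps induced by inclusion when $a$ and $b$ increase, the boundary maps $\partial\colon H_1(C;a,b)\to H_0(C;a)$, and the action of $\tau$. We call the whole collection a \emph{system}. We use the same name for a class and for its images under the inclusion maps.

A continuous $G$--invariant function $F$ on a Euclidean representation of $G$ also determines a system:
\[
H_j(F;a,b)=\bigoplus_{k\equiv j\ (2)}H_k\big(\{F\ge-b\},\{F\ge-a\}\big).
\]
Here we use Borel--Moore homology, the dual of \v{C}ech cohomology with compact supports. For compact polyhedra it is ordinary homology.

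In all our systems $\varinjlim_bH_0(b)\cong\F$. A class in $H_0(b)$ is \emph{essential} if it is nonzero in this limit.

An \emph{$h$--morphism} of systems is a family of linear maps $H_j(a,b)\to H'_j(a+h,b+h)$ that commutes with the three structures. Two systems are \emph{$h$--interleaved} if there are $h$--morphisms in both directions whose composites are the inclusion maps. Interleavings preserve essential classes, and their constants add under composition. Two functions that differ by at most $h$ are $h$--interleaved.

For an integer $h$, an $\F[U^{\pm1}]$--linear map between localized complexes has \emph{norm at most $h$} if it carries $C$ into $C'_h$. A degree zero chain map of norm at most $h$ that commutes with $\tau$ up to a homotopy of norm at most $h$ induces an $h$--morphism.

\subsection{The obstruction}
Fix a positive integer $M$.

\begin{definition}
A \emph{positive configuration with error $s\ge0$} in a system consists of an essential class $x\in H_0(s)$ and classes $\alpha\in H_1(s,M+s)$ and $\alpha'\in H_1(s,2M+s)$ such that
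\begin{align}
\partial\alpha&=x+\tau x&&\text{in }H_0(s),\label{r1}\\
(1+t)^5\alpha'&=0&&\text{in }H_1(s,2M+s),\label{r2}\\
(1+t)^2(\alpha+\alpha')&=0&&\text{in }H_1(s,3M+s),\label{r3}\\
\alpha&=t\alpha'&&\text{in }H_1(s,4M+s).\label{r4}
\end{align}
A \emph{negative configuration} is defined in the same way, with $\alpha=t^{-1}\alpha'$ in place of~\eqref{r4}.
\end{definition}

An $h$--morphism that preserves essential classes carries a configuration with error $s$ to one of the same sign with error $s+h$.

\begin{theorem}\label{thm:obstruct}
Suppose that $\Delta_K=1$ and that $K$ is concordant to $\rho(K)$ in a $\Z_2$--homology cobordism. If $C(K)$ has a positive configuration with error $s$, then it has a negative configuration with error $s$.
\end{theorem}

\begin{proof}
Let $\psi$ be given by Theorem~\ref{thm:local}(2). Since $1+t^{-1}=t^{-1}(1+t)$, the classes $\tau^{-1}\psi(x)$, $\psi(\alpha)$ and $\psi(\alpha')$ form a negative configuration.
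\end{proof}

\section{A single example}\label{sec:single}

Let $V=\R[G]^m$ with its standard inner product. Call a function $f\colon V\to\R$ \emph{admissible} if it is continuous and is invariant under $G$, under $v\mapsto-v$, and under translation by $\Z[G]^m$ and by the fixed subspace $V^G$. Put
\[
F_M(v)=Mf(v)-\tfrac12|v|^2.
\]
The superlevel sets of $F_M$ are compact. Our knots come from the following result, whose proof occupies Section~\ref{sec:realize}.

\begin{theorem}\label{thm:realize}
Let $f$ be admissible and let $\delta>0$. For all sufficiently large multiples $M$ of some fixed integer, there is a knot $K(M)$ with trivial Alexander polynomial such that $C(K(M))$ is $\delta M$--interleaved with $F_M-\max F_M$. The genus of $K(M)$ is bounded independently of $M$.
\end{theorem}

We will choose $f$ so that $F_M$ has a positive configuration and no negative one.

\subsection{A two-dimensional complex}
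Let $\Gamma=G\times\{\pm1\}$ and $R=\F[\Gamma]$. We build $\Gamma$--complexes $Z_1\subset Z_2\subset Z_3\subset Z_4=Z$. There are two vertices $p_+$ and $p_-$, interchanged both by $\tau$ and by $-1$. All other cells lie in free orbits.
\begin{itemize}
\item $Z_1$ has one orbit of edges, generated by an edge $A$ joining $p_-$ to $p_+$.
\item $Z_2$ adds the orbit of a second such edge $A'$, and the orbit of a $2$--cell with boundary $(1+t)^5A'$.
\item $Z_3$ adds the orbit of a $2$--cell with boundary $(1+t)^2(A+A')$.
\item $Z_4$ adds the orbit of a $2$--cell with boundary $A+tA'$.
\end{itemize}
Modulo $2$, each of these boundaries is a sum of an even number of edges joining $p_-$ to $p_+$, so it is traced out by a loop. Put $P_i=H_1(Z_i,\{p_\pm\})$. These $R$--modules are presented by the generators and relations just listed.

\begin{lemma}\label{lem:module}
Suppose that $\alpha\in P_1$ and $\alpha'\in P_2$ satisfy $(1+t)^5\alpha'=0$ in $P_2$, $(1+t)^2(\alpha+\alpha')=0$ in $P_3$, and $\alpha=t^{-1}\alpha'$ in $P_4$. Then $\partial\alpha=0$ in $H_0(\{p_\pm\})$.
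\end{lemma}

\begin{proof}
Put $y=1+t$. Since $t$ has order $8$, the ring $R$ is a free module over $\F[y]/(y^8)$. Write $\alpha=uA$ and $\alpha'=vA'+wA$ with $u,v,w\in R$.

We have $P_2=R\oplus R/y^5R$. So the first hypothesis gives $y^5w=0$, and hence $w\in y^3R$.

There is a homomorphism $P_3\to R/y^5R$ that sends both $A$ and $A'$ to $1$. So the second hypothesis gives $y^2(u+v+w)\in y^5R$, and hence $u\equiv v$ modulo $y^3R$.

There is a homomorphism $P_4\to R/y^3R$ that sends $A$ to $t$ and $A'$ to $1$. So the third hypothesis gives $tu\equiv t^{-1}u$ modulo $y^3R$. Since $1+t^2=y^2$, this says that $y^2u\in y^3R$. Thus $u\in yR$, and $\partial\alpha=u(p_++p_-)=0$.
\end{proof}

\subsection{The function}
Give $Z$ the barycentric subdivision of a $\Gamma$--invariant triangulation, so that no simplex has two vertices in the same orbit. Let $m-1$ be the number of free orbits of vertices. Write $V=\R[G]\oplus V'$, where $V'=\R[G]^{m-1}$ has one summand for each such orbit.

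Let $\chi\colon V\to\R$ be the inner product with the vector $\sum_j(-1)^j\tau^j$ of the first summand. Let $v_\chi$ be the multiple of that vector with $\chi(v_\chi)=1$. Then $\tau v_\chi=-v_\chi$, and so $t$ fixes the line $\R v_\chi$ pointwise. Let
\[
\pi\colon V\to\mathbb T=V'/\big(\Z[G]^{m-1}+(V')^G\big)
\]
be the projection, and put $\calw=[-\frac14,\frac14]\times\mathbb T$. The group $\Gamma$ acts on $\calw$, with $\tau$ and $-1$ both reversing the interval.

Map $Z$ to $V$ equivariantly, and linearly on simplices, as follows. Send $p_\pm$ to $\pm\frac14v_\chi$. Send a representative of each free vertex orbit to $\eta(1-\tau)$ in the corresponding summand of $V'$, where $\eta>0$ is small. The $32$ vectors $\pm\tau^j(1-\tau)$ are distinct and have the same length, so the image of a point determines its barycentric coordinates. Thus $Z$ is embedded in $V$. For small $\eta$ its $V'$--coordinate has length at most $1$, and $(\chi,\pi)$ embeds it in $\calw$, where it meets $\partial\calw$ only in $p_\pm$. We identify $Z$ with both images.

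Choose nested $\Gamma$--invariant regular neighborhoods $\caln_i$ of $\partial\calw\cup Z_i$ in $\calw$. Then $H_*(\caln_i,\partial\calw)\cong H_*(Z_i,\{p_\pm\})$. Choose $\Gamma$--invariant continuous functions $f_i\colon\calw\to[-1,0]$ that equal $0$ on $\partial\calw\cup Z_i$ and $-1$ outside $\caln_i$. The function $f_\calw=-1+f_1+f_2+f_3+f_4$ is at most $-1$, equals $-1$ on $\partial\calw$, and satisfies
\begin{equation}\label{eq:levels}
f_\calw\ge-i\ \text{ on }Z_i,\qquad f_\calw\le-i-1\ \text{ outside }\caln_i.
\end{equation}
For $j\in\Z$, call $\{|\chi-j|\le\frac14\}$ the $j$th \emph{wall} and $\{|\chi-j-\frac12|\le\frac14\}$ the $j$th \emph{slab}. Define
\[
f(v)=\begin{cases}f_\calw(\chi(v)-j,\pi(v))&\text{on the $j$th wall},\\ -4\,|\chi(v)-j-\frac12|&\text{on the $j$th slab}.\end{cases}
\]
This function is admissible, and $-1\le\max F_M\le0$.

Apply Theorem~\ref{thm:realize} to $f$ with $\delta=1/20$, taking $M$ to be a multiple of $20$. Write
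\[
K=K(M),\qquad C=C(K),\qquad F=F_M,\qquad h=M/10.
\]
Then $C$ and $F$ are $h$--interleaved.

\subsection{The configurations}

\begin{lemma}\label{lem:positive}
Let $x\in H_0(C;0)$ be essential. Then $tx=x$ in $H_0(C;2h)$, and $x$ is part of a positive configuration in $C$ with error $3h$.
\end{lemma}

\begin{proof}
Let $\bar x\in H_0(F;h)$ be the image of $x$ under the interleaving. The set $\{F\ge-h\}$ misses the walls, and $F$ is concave on each slab. So this set is a disjoint union of compact convex sets. Orthogonal projection to $\R v_\chi$ preserves each of them. Hence $\bar x$ is represented by a finite sum of points $z\in\R v_\chi$ with $\frac12|z|^2\le h$. In particular $t\bar x=\bar x$, which gives the first assertion.

For each of these points take the segment from $z$ to $\tau z=-z$. Whenever it crosses a wall, say the $j$th, replace the crossing by the edge $A+jv_\chi$. Let $\bar\alpha$ be the sum of the resulting paths. Define $\bar\alpha'$ in the same way, using $A'$.

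Outside the walls, these paths lie in $\{F\ge-M-h\}$ and are fixed by $t$. For each wall that is crossed, \eqref{eq:levels} gives $F\ge-iM-h-1$ on $Z_i+jv_\chi$. Translation by $jv_\chi$ commutes with $t$. So the translated $2$--cells of $Z$ show that $\bar\alpha$ and $\bar\alpha'$ satisfy \eqref{r2}--\eqref{r4} with $s=2h$. By construction $\partial\bar\alpha=\bar x+\tau\bar x$. Now apply the interleaving to return to $C$.
\end{proof}

\begin{lemma}\label{lem:negative}
The system of $C$ has no negative configuration with error $s\le7h$.
\end{lemma}

\begin{proof}
Such a configuration would give a negative configuration $(x,\alpha,\alpha')$ for $F$ with error $s'=s+h<M$. Define $\kappa\colon V\to\calw$ by $\kappa(v)=(\bar\chi(v),\pi(v))$, where $\bar\chi(v)$ is the point of $[-\frac14,\frac14]$ nearest to $\chi(v)$. This map is $G$--equivariant, and it sends everything outside the $0$th wall into $\partial\calw$. Since $F\le Mf$, it follows from \eqref{eq:levels} that $\kappa$ induces maps of pairs
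\[
\big(\{F\ge-iM-s'\},\{F\ge-s'\}\big)\longrightarrow(\caln_i,\partial\calw),\qquad 1\le i\le4.
\]
The images of $\alpha$ and $\alpha'$ in $P_1$ and $P_2$ satisfy the hypotheses of Lemma~\ref{lem:module}.

On the other hand, $x$ is essential, so the degree zero part of $\kappa_*x$ is $p_+$ or $p_-$. By \eqref{r1}, $\partial\kappa_*\alpha=p_++p_-\ne0$. This contradicts Lemma~\ref{lem:module}.
\end{proof}

These two lemmas and Theorem~\ref{thm:obstruct} give our first example.

\begin{theorem}
The knot $K(M)$ is not smoothly concordant to its reverse.
\end{theorem}

\section{An infinite family of knots}\label{sec:family}

Keep the function $f$ of Section~\ref{sec:single}. Put $K_i=K(M_i)$, where the $M_i$ are chosen inductively so that $M_i/10$ is at least the torsion order of $C(K_j)$ for every $j<i$.

Let $J$ be a nontrivial linear combination of the $K_i$. Let $K_k$ be the last knot that occurs, and let $n$ be its coefficient. After replacing $J$ by $-J$ if necessary, we may assume that $n>0$. Use the notation $C$, $F$, $M$, $h$ for $K_k$. By Theorem~\ref{thm:local}(1),
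\[
C(J)\simeq C^{\otimes n}\otimes D,
\]
where $D$ has torsion order at most $h$. The point of the two steps below is that the errors do not grow with $n$.

\subsection{Proof of Theorem~\ref{thm:main2}, first step}

\begin{lemma}\label{lem:sum-positive}
The system of $C(J)$ has a positive configuration with error $5h$.
\end{lemma}

\begin{proof}
Choose essential classes $x\in H_0(C;0)$ and $x_D\in H_0(D;0)$. By Lemma~\ref{lem:positive}, $tx=x$ in $H_0(C;2h)$. The class $\tau x_D+x_D$ is torsion, so $\tau x_D=x_D$ in $H_0(D;2h)$. For $1\le j\le n$ put
\[
\xi_j=(\tau x)^{\otimes(j-1)}\otimes x^{\otimes(n-j)}\otimes x_D\in H_0(C^{\otimes(n-1)}\otimes D;0).
\]
Applying $t$ to one factor at a time shows that $t\xi_j=\xi_j$ in $H_0(C^{\otimes(n-1)}\otimes D;2h)$. Define $\Xi\colon H_1(C;a,b)\to H_1(C(J);a+2h,b+2h)$ by
\[
\Xi(\beta)=\sum_{j=1}^n(\tau x)^{\otimes(j-1)}\otimes\beta\otimes x^{\otimes(n-j)}\otimes x_D.
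\]
The $j$th term depends only on $\beta$ and on the image of $\xi_j$ in $H_0(C^{\otimes(n-1)}\otimes D;2h)$. Hence $\Xi$ commutes with $t$.

Let $(x,\alpha,\alpha')$ be the configuration of Lemma~\ref{lem:positive}. Then $\Xi(\alpha)$ and $\Xi(\alpha')$ satisfy \eqref{r2}--\eqref{r4} with $s=5h$. Put $X=x^{\otimes n}\otimes x_D$, which is essential. The boundary of $\Xi(\alpha)$ telescopes:
\[
\partial\,\Xi(\alpha)=\big(x^{\otimes n}+(\tau x)^{\otimes n}\big)\otimes x_D=X+\tau X.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}, second step}

\begin{lemma}\label{lem:counit}
Let $B$ be either $C$ or $D$. There is a local map $\epsilon\colon B\to\F[U]$ such that $\epsilon\tau$ and $\epsilon$ are homotopic through a homotopy of norm at most $2h$.
\end{lemma}

\begin{proof}
Write $B$ as the sum of $\F[U]$ and bars, and let $\epsilon$ be the projection to $\F[U]$. The chain map $\phi=\epsilon\tau+\epsilon$ vanishes on $\F[U]$. On a bar $\partial z=U^ly$ it vanishes on $y$.

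If $\phi(z)\ne0$, then $y$ has odd degree $2r+1$ and $\phi(z)=U^{l-r-1}$. In particular $r+1\le l$. On this bar, the map $y\mapsto U^{-r-1}$, $z\mapsto0$ is a null-homotopy of $\phi$. So it suffices to show that $r+1\le2h$.

For $B=D$ this holds because $l\le h$. For $B=C$ it is clear if $r\le h$. If $r>h$, then $\{F\ge r-h\}$ is empty. By the interleaving, the map $H_1(C;-r)\to H_1(C;-r+2h)$ is then zero. Applying it to $U^ry$ gives $l\le2h$.
\end{proof}

\begin{lemma}\label{lem:sum-negative}
The system of $C(J)$ has no negative configuration with error $5h$.
\end{lemma}

\begin{proof}
Applying $\epsilon$ to every factor but the first gives a local map $C^{\otimes n}\otimes D\to C$. It commutes with $\tau$ up to a homotopy that is a sum of terms, one for each of these factors. Each term is the tensor product of a homotopy from Lemma~\ref{lem:counit} with maps of norm at most $0$, so the sum has norm at most $2h$. A negative configuration with error $5h$ would therefore give one in $C$ with error $7h$, contrary to Lemma~\ref{lem:negative}.
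\end{proof}

By Theorem~\ref{thm:obstruct} and Lemmas~\ref{lem:sum-positive} and~\ref{lem:sum-negative}, $J$ is not concordant to $\rho(J)$ in any $\Z_2$--homology cobordism. This proves Theorem~\ref{thm:main2}, and with it Theorem~\ref{thm:main}, modulo Theorem~\ref{thm:realize}.

\section{Prescribing the Floer homology of the cover}\label{sec:realize}

We now prove Theorem~\ref{thm:realize}. Fix an admissible $f$ and $\delta>0$. The knots $K(M)$ will all be obtained by surgery on one link, with only the framings depending on $M$. In this section \emph{bounded} means bounded independently of $M$.

\subsection{The knots}
Let $I\subset\Z[G]^m$ be the lattice of vectors orthogonal to $V^G$. It is the character group of the torus $V/(\Z[G]^m+V^G)$. Since $f$ is an even function on this torus, it is a uniform limit of linear combinations of the functions $\cos2\pi\langle\ell,v\rangle$ with $\ell\in I$.

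Let $\|z\|$ be the distance from $z\in\R$ to $\Z$. M\"obius inversion of the Fourier series of $\|z\|$ gives the uniformly convergent expansion
\[
\cos2\pi z=\frac{\pi^2}{2}\sum_{k>0\text{ odd}}\frac{\mu(k)}{k^2}\Big(\frac14-\|kz\|\Big).
\]
After averaging over $G$, we find $\ell_1,\ldots,\ell_p\in I$ and rational numbers $r_0,\ldots,r_p$ such that
\begin{equation}\label{eq:approx}
|f-r_0-f'|<\delta/4,\qquad\text{where}\quad f'(v)=\sum_{j=1}^pr_j\sum_{g\in G}\|\langle g\ell_j,v\rangle\|.
\end{equation}
Assume that every $Mr_j$ is an even integer. For $1\le j\le p$ put
\[
\ell_{p+j}=2\ell_j,\qquad N_j=4Mr_j,\qquad N_{p+j}=-Mr_j.
\]
Regard $\Z[G]$ as a quotient of $\Z[T^{\pm1}]$. Lift each $\ell_k$ to a row vector $\hat\ell_k$ with entries in $(T-1)\Z[T^{\pm1}]$, in such a way that $\hat\ell_{p+j}=2\hat\ell_j$.

Start with a trivial link having components $O,\gamma_1,\ldots,\gamma_m,c_1,\ldots,c_{2p}$. Modify it repeatedly by the following move: add a split copy of the Borromean rings, and band its three components to $O$, to some $\gamma_i$, and to some $c_k$. After any number of moves, deleting $O$, or all the $\gamma_i$, or all the $c_k$, leaves a trivial link. All linking numbers remain zero.

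In the free group $\pi_1(S^3-O-\bigcup\gamma_i)$, a move inserts into $c_k$ a conjugate of the commutator of a meridian of $O$ and a meridian of $\gamma_i$. So in the infinite cyclic cover of $S^3-O$, it changes the equivariant linking number of $c_k$ and $\gamma_i$ by $\pm T^j(T-1)$. Any sign and any $j$ can be obtained by choosing the bands. We may therefore arrange that the equivariant linking numbers of $c_k$ with the $\gamma_i$ are the entries of $\hat\ell_k$.

Add a small meridian $\mu_k$ to each $c_k$. Perform surgery with framing $-1$ on $\gamma_i$, framing $0$ on $c_k$, and framing $N_k$ on $\mu_k$. The $\gamma_i$ and $c_k$ form a trivial link, so the result is $S^3$. Let $K(M)$ be the image of $O$.

\begin{lemma}
The knots $K(M)$ have trivial Alexander polynomial and bounded genus.
\end{lemma}

\begin{proof}
Let $B$ be the matrix with rows $\hat\ell_k$, let $B^*$ be its conjugate transpose, and let $N=\operatorname{diag}(N_k)$. The Alexander module is presented by the equivariant linking matrix~\cite[Chapter~7]{Ro}. The $\gamma_i$ form a trivial link together with $O$, and so do the $c_k$. Hence this matrix is
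\[
\begin{pmatrix}-1&B^*&0\\B&0&1\\0&1&N\end{pmatrix}.
\]
Its determinant is $\pm\det(B^*NB-1)$, and $B^*NB=\sum_{j=1}^p(N_j+4N_{p+j})\hat\ell_j^*\hat\ell_j=0$.

The surgery curves have linking number zero with $O$. So $O$ has a Seifert surface disjoint from them, and this surface survives every surgery.
\end{proof}

\subsection{The link surgery formula}
The $16$--fold cover of $S^3$ branched over $O$ is $S^3$, with $\tau$ acting as a rotation. Surgery on the preimage of the surgery link gives $Y=Y(K(M))$. The group $G$ permutes the components of this preimage freely.

Isotope $\tau$ near a point of its axis so that it is the identity on a small ball, and place a $(-1)$--framed unknot $L_0$ in that ball. This changes neither $Y$ nor the based isotopy class of $\tau$. Let $L$ be the resulting link, $n$ its number of components, and $\Lambda$ its framing matrix. The matrix $\Lambda$ is unimodular, and only its diagonal depends on $M$. For $\mathbf k\in\Z^n$ put
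\[
\nu(\mathbf k)=\mathbf k^T\Lambda\mathbf k+\sum_{i\,:\,\Lambda_{ii}=-1}k_i.
\]
All framings other than $-1$ are even. So $\nu$ takes even values, and up to a constant it is the function $c_1^2/4$ on the Spin$^c$ structures of the trace of the surgery.

Divide $\R^n$ into unit cubes. For a cube $e$ of any dimension, let $\nu(e)$ be the minimum of $\nu$ on its vertices. The group $G$ acts by permuting coordinates and preserves $\nu$. For $g\in G$, a map between modules with one summand for each cube is \emph{$g$--cellular} if it carries the summand of $e$ into the sum of the summands of the faces of $ge$, including $ge$ itself. When $g=1$ we say \emph{cellular}.

The surgery complex has a summand for each sublink $L'\subset L$ and each Alexander multi-grading $\mathbf s=\mathbf s_0+\Lambda\mathbf k$. As in~\cite{OSS}, we index this summand by the cube with initial vertex $\mathbf k$ whose directions are the components of $L-L'$. We work one degree at a time, so products are taken in the graded sense and power series do not appear. Write $U$ for the variable of $L_0$. The following are the facts that we need from the literature. Parts (1)--(3) are the link surgery formula, with its gradings and the standard properties of its maps~\cite{MO,ZeS}. Part (4) is~\cite[Theorem~1.11]{HMSZ}, in the chain level form described in the remark that follows it there.

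\begin{theorem}\label{thm:surgery}
There is a graded complex $\calx=\prod_e\calx(e)$ over a polynomial ring with one variable for each component of $L$. The summands $\calx(e)$ are free, and the following hold.
\begin{enumerate}
\item The differential is cellular, and $\calx$ is homotopy equivalent to the multi-pointed complex $CF^-(Y,\mathbf w)$, which has one basepoint in each surgery solid torus.
\item Up to a shift, $\calx(e)$ is homotopy equivalent to the large surgery complex $\mathfrak A^-(L_e,\mathbf s(e))$ of the sublink $L_e$ of directions of $e$. Its homology is finitely generated and of rank one over $\F[U]$. The map to each facet is an isomorphism on homology after $U$ is inverted. For a given $(L_e,\mathbf s(e))$, the complex and its maps toward the initial vertex do not depend on the framings. After an overall shift, the homology at a vertex $\mathbf k$ is $\F[U]$, generated in degree $\nu(\mathbf k)$.
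\item For each direction $i$ of $e$, the number $2s_i(e)$ differs by a bounded amount from the increment of $\nu$ along any edge of $e$ in that direction. If $|s_i(e)|$ exceeds a constant depending only on $L$, then the map to the facet in direction $i$ on which $\nu$ is smaller is a quasi-isomorphism.
\item The diffeomorphism $\tau$ induces a $\tau$--cellular chain map of $\calx$ that permutes the variables as $\tau$ permutes the components. The equivalence in \textup{(1)} intertwines it, up to homotopy, with the action of $\tau$ on $CF^-(Y,\mathbf w)$.
\end{enumerate}
\end{theorem}

The map in (4) is the relabeling determined by $\tau$, followed by a naturality map. The latter is a morphism of hypercubes that respects the Alexander gradings in the same way as the differential does. In our indexing, this is the statement that the composite is $\tau$--cellular.

Since $\tau$ is the identity near $L_0$, the maps and homotopies in (4) are $\F[U]$--linear. By Lemma~\ref{lem:basepoints}, $\calx$ is equivariantly homotopy equivalent over $\F[U]$ to a shift of $C(K(M))$.

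\subsection{Comparison with the lattice complex}
Let $\call=\prod_e\call(e)$, where $\call(e)$ is the free $\F[U]$--module on one generator $e$ of degree $\dim e+\nu(e)$. The differential is
\[
\partial e=\sum_{e'\text{ a facet of }e}U^{(\nu(e')-\nu(e))/2}\,e',
\]
and $\tau$ acts by permuting the cubes.

\begin{lemma}\label{lem:lattice}
The systems of $\calx$ and $\call$ are interleaved with a bounded constant.
\end{lemma}

\begin{proof}
Replace each $\calx(e)$ by a minimal free model over $\F[U]$. The homological perturbation lemma transfers the differential and $\tau$ to the new complex, and it keeps them cellular and $\tau$--cellular.

We claim that the generators of $\calx(e)$ now have degrees within a bounded distance $E$ of $\nu(e)$. Use Theorem~\ref{thm:surgery}(3) repeatedly to pass by quasi-isomorphisms to a face $e_0$ of $e$ for which $\mathbf s(e_0)$ is bounded. Then $\nu(e_0)=\nu(e)$, and $\nu$ varies by a bounded amount on $e_0$. By Theorem~\ref{thm:surgery}(2), there are only finitely many possibilities for $\calx(e_0)$ together with its map to the initial vertex, and that map is nonzero on localized homology. The claim follows. We take $E\ge n$, so that it holds for $\call$ as well.

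Passing to a face does not decrease $\nu$. Comparing degrees, we obtain the following principle: \emph{every $g$--cellular $\F[U^{\pm1}]$--linear map of degree $0$ or $1$ between the localized summands of $\call$ or $\calx$ has norm at most $E+1$.} Such a map extends to the products, since each cube is a face of only finitely many cubes. It therefore suffices to compare the two complexes by cellular maps after inverting $U$.

Let $\calx^\infty(\bar e)$ be the localization of the subcomplex formed by all faces of $e$. Filter it by dimension. By Theorem~\ref{thm:surgery}(2), the $E_1$ page is the cellular chain complex of a closed cube with coefficients in $\F[U^{\pm1}]$. So its homology is $\F[U^{\pm1}]$, and the inclusion of any face induces an isomorphism. The same holds for $\call$.

For $g\in G$, the $g$--cellular maps from localized $\call$ to localized $\calx$ form a complex, which is $\prod_e\calx^\infty(\overline{ge})$ up to shifts. Filter it by $\dim e$. The $E_1$ page is the cellular cochain complex of $\R^n$ with coefficients in $\F[U^{\pm1}]$, so the homology is $\F[U^{\pm1}]$. Thus there is exactly one nonzero $g$--cellular homotopy class of degree zero, and it is nonzero on the homology at every vertex.

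Let $\theta$ represent this class for $g=1$. It is a quasi-isomorphism on each closed cube. By induction on dimension and the five lemma, it is a quasi-isomorphism on each localized summand. Its mapping cone is therefore contractible by a cellular homotopy. So $\theta$ has a cellular homotopy inverse $\theta'$, with cellular homotopies.

The maps $\tau\theta$ and $\theta\tau$ are $\tau$--cellular. Neither is null-homotopic through a $\tau$--cellular homotopy, since both are nonzero on localized homology. Hence they are homotopic through a $\tau$--cellular homotopy, and then so are $\theta'\tau$ and $\tau\theta'$. By the principle above, $\theta$ and $\theta'$ give an $(E+1)$--interleaving.
\end{proof}

\subsection{From the lattice to the function}
Extend $\nu$ to the function $\tilde\nu\colon\R^n\to\R$ that is multilinear on each cube.

\begin{lemma}\label{lem:multilinear}
The systems of $\call$ and $\frac12\tilde\nu$ are interleaved with a bounded constant.
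\end{lemma}

\begin{proof}
Let $S_c$ be the union of the cubes with $\nu(e)\ge c$, and let $X_c=\{\tilde\nu\ge c\}$. Then $S_c\subset X_c$. From the definition of $\call$,
\[
H_j(\call;a,b)=\bigoplus_{k\equiv j\ (2)}H_k\big(S_{j-k-2\lfloor b\rfloor},\,S_{j-k-2\lfloor a\rfloor}\big),
\]
where $0\le k\le n$. So it suffices to find a bounded $E'$ such that $X_c\cap S_{c-E'}\to X_c$ is an isomorphism on homology for all $c$. The inclusions $S_c\subset X_c$ and $X_c\cap S_{c-E'}\subset S_{c-E'}$ will then give the interleaving.

On a cube $e$, each partial derivative of $\tilde\nu$ varies by a bounded amount, because the off-diagonal entries of $\Lambda$ are bounded. Call a direction \emph{steep} if its partial derivative has no zero on $e$. The other partial derivatives are bounded on $e$. Moving each steep coordinate to the end where $\tilde\nu$ is smaller retracts $e$ onto a face $e_0$ without increasing $\tilde\nu$. On $e_0$ we have $\tilde\nu\le\nu(e)+E'$ for a bounded $E'$.

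If $\nu(e)<c-E'$, it follows that $e\cap\{\tilde\nu<c\}$ is contractible, and so is its intersection with the open cube $\mathring e$. By Poincar\'e duality, restriction from $\mathring e$ to this open subset is an isomorphism on Borel--Moore homology. So $X_c\cap\mathring e$ has zero Borel--Moore homology. The set $X_c-S_{c-E'}$ is the union of these pieces. Filtering by dimension shows that its homology vanishes too.
\end{proof}

\begin{lemma}\label{lem:stabilize}
The systems of $\frac12\tilde\nu$ and $F'=Mf'-\frac12|v|^2$ are interleaved with a bounded constant.
\end{lemma}

\begin{proof}
Let $Q$ be the piecewise linear function that equals $z^2$ at the integers and is linear between them. It is even, $Q(z)-z^2$ is bounded and periodic, and a check on $[0,1]$ gives
\begin{equation}\label{eq:Q}
4Q(z)-Q(2z)=2\|z\|.
\end{equation}
Write $\varphi=(\varphi_i)\in V$ for the coordinates of the lifts of the curves $\gamma_1,\ldots,\gamma_m$, and $\varphi_0$ for the coordinate of $L_0$. For each lift $c=g\tilde c_k$, write $u_c$ for its coordinate and $y_c$ for the coordinate of its meridian, and put $N_c=N_k$ and $z_c=\langle g\ell_k,\varphi\rangle$. Then
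\[
\tilde\nu=\big(\varphi_0-Q(\varphi_0)\big)+\sum_i\big(\varphi_i-Q(\varphi_i)\big)+\sum_c\big(N_cQ(y_c)+2u_c(y_c+z_c)\big).
\]
Put $v=\varphi-(\frac12,\ldots,\frac12)$. Since $\ell_k\in I$, we have $z_c=\langle g\ell_k,v\rangle$. The first two terms of $\tilde\nu$ differ from $-\big(\varphi_0-\frac12\big)^2-|v|^2$ by a bounded amount.

Choose a smooth even function $Q'$ with $|N_c|\,|Q-Q'|\le1$ for all $c$, and put $y'_c=y_c+z_c$. There is a continuous function $\omega$ with
\[
Q'(y'_c-z_c)=Q'(z_c)+2y'_c\,\omega(y'_c,z_c).
\]
Put $u'_c=u_c+N_c\,\omega(y'_c,z_c)$. The passage to the coordinates $(\varphi_0,v,u',y')$ is an equivariant homeomorphism. Up to a bounded error, the last sum in $\tilde\nu$ becomes $\sum_cN_cQ(z_c)+2\sum_cu'_cy'_c$. By \eqref{eq:Q}, $\sum_cN_cQ(z_c)=2Mf'(v)$. Diagonalizing $\sum_c u'_cy'_c$, we conclude that $\frac12\tilde\nu$ differs by a bounded amount from
\[
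F''=F'(v)+|\xi|^2-|\zeta|^2.
\]
Here $\xi\in\R^r$ and $\zeta\in\R^{r+1}$ lie in orthogonal representations of $G$, and $r=32p$ is even.

For any level $\lambda$, the set $\{F''\ge\lambda\}$ properly deformation retracts to its intersection with $\{\zeta=0\}$. This intersection contains $\{F'\ge\lambda\}\times\R^r$ as a closed subset. The complement is homeomorphic to $\{F'<\lambda\}\times S^{r-1}\times[0,\infty)$, which has zero Borel--Moore homology. So inclusion and the K\"unneth formula give isomorphisms
\[
H_k(\{F'\ge\lambda\})\cong H_{k+r}(\{F''\ge\lambda\}),
\]
and likewise for pairs. They are natural in $\lambda$. They are equivariant because the mod $2$ fundamental class of $\R^r$ is invariant. Since $r$ is even, $F'$ and $F''$ have isomorphic systems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
By \eqref{eq:approx} and Lemmas~\ref{lem:lattice}--\ref{lem:stabilize}, a shift of $C(K(M))$ is interleaved with $F_M-Mr_0$, with constant $\delta M/4+O(1)$. The least values of $b$ for which the two systems have an essential class in $H_0(b)$ then differ by at most this constant. Shifting each system so that this value is $0$ gives the systems of $C(K(M))$ and $F_M-\max F_M$. They are interleaved with constant $\delta M/2+O(1)$, which is at most $\delta M$ for large $M$.
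\end{proof}

\section{Conjectures}

Our argument does not address the other two conjectures of~\cite{KL}, which concern the bipolar filtration and elements of order two. It also produces no homomorphisms, so it leaves the following open.

\begin{conjecture}
The group $\calt_\Delta/\Fix(\rho)$ has a free abelian direct summand of infinite rank.
\end{conjecture}

If some of the $\gamma_i$ in Section~\ref{sec:realize} are given framing $+1$, the form $-|v|^2$ becomes indefinite. Links that are symmetric under an orientation-reversing involution could then be used. This suggests a stronger form of~\cite[Conjecture~3]{KL}.

\begin{conjecture}
The group $\calt_\Delta$ contains an element of order two that is not fixed by $\rho$.
\end{conjecture}

\appendix

\section{Basepoints}\label{sec:appendix}

The following lemma was used to pass from the multi-pointed complex of Theorem~\ref{thm:surgery} to $C(K)$.

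\begin{lemma}\label{lem:basepoints}
Let $Y$ be a homology sphere with basepoints $\mathbf w=\{w_0,\ldots,w_{n-1}\}$. Let $\tau$ be an orientation-preserving diffeomorphism that fixes $w_0$ and permutes the other basepoints. Then there is an $\F[U_0]$--linear homotopy equivalence $CF^-(Y,w_0)\to CF^-(Y,\mathbf w)$ that commutes with $\tau$ up to $\F[U_0]$--linear homotopy.
\end{lemma}

\begin{proof}
Write $C=CF^-(Y,w_0)$ and $C'=CF^-(Y,\mathbf w)$. Let $q\colon C'\to C''$ be the quotient map that sets every $U_i$ equal to $U_0$. It commutes with $\tau$.

Let $S\colon C\to C''$ be the composite of the free-stabilization maps $S^+_{w_i}$, $i\ge1$, of~\cite{ZeG}. It is the map of a graph in $Y\times[0,1]$ that consists of the arc over $w_0$ and a short arc ending at each of the other basepoints. This graph is invariant under $\tau$, so $S\tau\simeq\tau S$ by~\cite[Theorem~A]{ZeG}.

Now use a diagram for $(Y,\mathbf w)$ obtained from one for $(Y,w_0)$ by stabilizing in the region of $w_0$. By~\cite[Proposition~6.5]{OSl}, $C'$ is then the Koszul complex of the elements $U_i+U_0$ on $C[U_1,\ldots,U_{n-1}]$. The inclusion $\sigma\colon C\to C'$ is an $\F[U_0]$--linear homotopy equivalence, and $S=q\sigma$.

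The Koszul differential vanishes in $C''$, so $S$ is the inclusion of a direct summand. Hence $q$ has a left homotopy inverse. Since $q(\sigma\tau+\tau\sigma)\simeq S\tau+\tau S\simeq0$, it follows that $\sigma\tau\simeq\tau\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} A.~Alfieri, S.~Kang and A.~Stipsicz, \emph{Connected Floer homology of covering involutions}, Math. Ann. 377 (2020).

\bibitem{BH} D.~Baraglia and P.~Hekmati, \emph{Equivariant Seiberg--Witten--Floer cohomology}, Algebr. Geom. Topol. 24 (2024).

\bibitem{CG} A.~Casson and C.~Gordon, \emph{Cobordism of classical knots}, in \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986.

\bibitem{CCGGO} F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~Guibas and S.~Oudot, \emph{Proximity of persistence modules and their diagrams}, Proc. 25th Symposium on Computational Geometry, 2009.

\bibitem{DHM} I.~Dai, M.~Hedden and A.~Mallick, \emph{Corks, involutions, and Heegaard Floer homology}, J. Eur. Math. Soc. 25 (2023).

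\bibitem{DKLT} C.~Donatone, M.~Kegel, L.~Lewark and P.~Tru\"ol, \emph{The Conway knot has infinite concordance order}, arXiv:2606.30422.

\bibitem{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{GP} M.~Golla and J.~Pinz\'on-Caicedo, \emph{The Conway knot has infinite order in smooth concordance}, arXiv:2609.22378.

\bibitem{HMSZ} K.~Hendricks, A.~Mallick, M.~Stoffregen and I.~Zemke, \emph{The link surgery formula and equivariant surgeries}, arXiv:2507.12809.

\bibitem{HMZ} K.~Hendricks, C.~Manolescu and I.~Zemke, \emph{A connected sum formula for involutive Heegaard Floer homology}, Selecta Math. 24 (2018).

\bibitem{JTZ} A.~Juh\'asz, D.~Thurston and I.~Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. 273 (2021).

\bibitem{Ke} C.~Kearton, \emph{Mutation of knots}, Proc. Amer. Math. Soc. 105 (1989).

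\bibitem{Ki} T.~Kim, \emph{Knot reversal and rational concordance}, Bull. Lond. Math. Soc. 55 (2023).

\bibitem{KL} T.~Kim and C.~Livingston, \emph{Knot reversal acts non-trivially on the concordance group of topologically slice knots}, arXiv:1904.12014.

\bibitem{KiL} P.~Kirk and C.~Livingston, \emph{Twisted knot polynomials: inversion, mutation and concordance}, Topology 38 (1999).

\bibitem{Li} C.~Livingston, \emph{Knots which are not concordant to their reverses}, Quart. J. Math. Oxford 34 (1983).

\bibitem{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem{Ne} A.~N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem{OSS} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{A spectral sequence on lattice homology}, Quantum Topol. 5 (2014).

\bibitem{OSd} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

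\bibitem{OSl} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).

\bibitem{Ro} D.~Rolfsen, \emph{Knots and links}, Publish or Perish, 1976.

\bibitem{Tr} H.~Trotter, \emph{Non-invertible knots exist}, Topology 2 (1963).

\bibitem{Vi} C.~Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992).

\bibitem{ZeG} I.~Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\bibitem{ZeL} I.~Zemke, \emph{The equivalence of lattice and Heegaard Floer homology}, arXiv:2111.14962.

\bibitem{ZeS} I.~Zemke, \emph{A general Heegaard Floer surgery formula}, arXiv:2308.15658.

\end{thebibliography}

\end{document}
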